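# Two-body honeycomb subsystem codes from Abelian anyon theories

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that every Abelian anyon theory, including chiral and degenerate ones, is realized by a Pauli topological subsystem code with the geometry of Kitaev's honeycomb model. There is one qudit per vertex, each check acts on one qudit or on two neighbors, and each qudit belongs to at most four checks. The syndrome is obtained by measuring the checks for a constant number of rounds. Qudits of dimension $N$ suffice exactly when $N$ annihilates the fusion group and all exchange phases are $N$th roots of unity. Translations can be made to act on the anyons by any two commuting automorphisms, and a theory with $M$ generators needs a unit cell of only $O(M^2)$ qudits. This strengthens the realization theorem of Ellison et al., whose checks have weight growing with $M$. We prove that the qudit dimension, check weight and coordination number are optimal, as is the order of the cell size when translations fix the anyons. We also prove that a qubit code with at most three checks per qubit has only transparent anyons.

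## 1 Introduction

The cost of running a topological code is largely set by the operators that must be measured. In a subsystem code these operators, the checks, need not commute, so they can be much simpler than the stabilizers. The simplest example comes from Kitaev's honeycomb model [2], with one qubit per vertex and one two-body check per edge. However, its only nontrivial anyon is a transparent fermion, and it stores no logical information [3].

Ellison, Chen, Dua, Shirley, Tantivasadakarn and Williamson [1] showed that Pauli topological subsystem codes realize every Abelian anyon theory. Pauli stabilizer codes, by contrast, realize only modular theories with a gapped boundary [9]. The general construction of Ref. [1] is far from the simplicity of the honeycomb model. It stacks one layer for each generator of the fusion group. It has checks of weight at least four, and the weight can grow linearly with the number of layers. Some factors $\mathbb Z_{N_i}$ of the fusion group are built from qudits of dimension $N_i^2$.

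Two-body models are known for special theories. They include Bombin's three-fermion code [4, 5], the qubit codes of Ref. [3], and honeycomb models for cyclic theories [1, 6, 7]. General weight reduction has reached weight three, through the wire codes of Baspin and Williamson [8], which take a qubit stabilizer code as input. Related constructions and bounds appear in Refs. [16, 18]. Floquet codes use two-body measurements [10, 11], but their topological order depends on the schedule, and their anyon strings need not commute with all the checks. This raises a question: which anyon theories can be realized with two-body checks on the honeycomb lattice, and on which qudits?

In this work, we show that all of them can, on the smallest qudits that any Pauli code could use. There are two steps. We first build a parent code directly from the exchange statistics, without passing through a twisted quantum double. This gives the optimal qudit dimension and an arbitrary action of translations. We then show that any periodic Pauli subsystem code can be brought to honeycomb form by adding gauge qudits and applying a constant-depth Clifford circuit. Lower bounds show where no further simplification is possible.

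Section 2 fixes notation, and Section 3 states the results. Section 4 introduces the main gadget through an example. Section 5 gives the general construction, Section 6 lists further examples, and Section 7 discusses open problems. Appendix A determines the anyon theory of the parent code, and Appendix B proves the lower bounds.

## 2 Background

### 2.1 Primer on additive notation

All qudits have dimension $N\ge2$, with $ZX=\zeta XZ$ and $\zeta=e^{2\pi i/N}$. We discard phases and write products of Pauli operators as sums, so that $X_u+Z_v-Z_w$ stands for $X_uZ_vZ_w^\dagger$. The finitely supported Pauli operators then form a $\mathbb Z_N$-module $\mathcal P$.

Two operators $p,p'$ commute up to the phase $\zeta^{\omega(p,p')}$, where $\omega$ is the alternating form with $\omega(Z_j,X_j)=1$. We write $\mathcal T^\perp$ for the elements of $\mathcal P$ that commute with a subgroup $\mathcal T$.

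### 2.2 Review of topological subsystem codes

A *code* is an array of qudits in the plane together with a family of Pauli operators, called *checks*. Both are invariant under a rank-two lattice $\Lambda$ of translations, with finitely many qudits and checks per unit cell. The checks generate the gauge group $\mathcal G$, and the stabilizer group is $\mathcal S=\mathcal G\cap\mathcal G^\perp$. Since $\mathbb Z_N[\Lambda]$ is Noetherian, $\mathcal S$ is generated by the translates of finitely many elements.

Following Ref. [1], the code is *topological* if $\mathcal S^\perp=\mathcal G$. In that case $\mathcal G^\perp=\mathcal S$.

A *gauge twist* is a homomorphism $\gamma:\mathcal G\to\mathbb Z_N$ that vanishes on all but finitely many checks. This condition is the same for every periodic generating family, so we do not require the checks to be independent. A Pauli operator $p$ gives the twist $\omega(\cdot,p)$, which we call its *syndrome*. The group $A$ of *anyon types* is the group of twists modulo syndromes. As in Ref. [1], we consider codes for which $A$ is finite.

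A string operator is supported along a path and has a syndrome only near the two ends. Let $w_1,w_2,w_3$ be long string operators, ordered counterclockwise around a common endpoint, that create the same twist of type $a$ there. The exchange statistics is

$$
\theta(a)=\zeta^{-\omega(w_1,w_2)-\omega(w_2,w_3)-\omega(w_3,w_1)}. \tag{1}
$$

This phase is independent of the choices made [1, 5, 12].

Abstractly, an *Abelian anyon theory* $\mathcal A=(A,\theta)$ is a finite Abelian group with a function $\theta:A\to U(1)$. One requires $\theta(-a)=\theta(a)$, and that the braiding $\theta(a+a')/\theta(a)\theta(a')$ be bimultiplicative. It follows that $\theta(na)=\theta(a)^{n^2}$. An anyon type is *transparent* if it braids trivially with all types.

### 2.3 Inferring the syndrome from the checks

A product of noncommuting checks cannot always be measured by measuring its factors. We use the criterion of Suchara, Bravyi and Terhal [3], in the following form.

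A *step* takes $p\in\mathcal P$ to $p+nk$, where $n\in\mathbb Z_N$ and $k$ is a check with $\omega(k,p)=0$. Suppose that the state is an eigenstate of $p$ with known eigenvalue. Measuring $k$ then leaves an eigenstate of $p+nk$ with known eigenvalue. We call a code *self-measuring* if every stabilizer can be reached from $0$ in finitely many steps.

For such a code, fix a sequence of steps for each of the finitely many stabilizer generators in a cell. Each translated sequence overlaps only boundedly many others. The sequences can therefore be run in a bounded number of parallel batches. Measuring checks never disturbs a stabilizer, so all local stabilizer generators are measured in a number of rounds independent of the system size.

## 3 Honeycomb subsystem codes

### 3.1 Definition of honeycomb subsystem codes

**Definition 1 (Honeycomb subsystem code).** A honeycomb subsystem code has one qudit on each vertex of the honeycomb lattice, and satisfies the following conditions.

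1. Each check acts on a single qudit or on the two ends of an edge.
2. Each edge carries at most one two-body check.
3. Each qudit belongs to at most four checks, counting single-qudit checks.

The period lattice $\Lambda$ may be a proper sublattice of the translations of the honeycomb lattice.

**Definition 2 (Level).** The level $N_{\mathcal A}$ of an Abelian anyon theory is the least positive integer $n$ such that $na=0$ and $\theta(a)^n=1$ for all $a\in A$.

The level is either the exponent of $A$ or twice the exponent.

### 3.2 Anyon theories of honeycomb subsystem codes

**Theorem 1 (Realization).** *Let $\mathcal A$ be an Abelian anyon theory generated by $M\ge1$ anyon types. Let $\tau_1,\tau_2$ be commuting automorphisms of $\mathcal A$, and let $N\geq 2$ be a multiple of $N_{\mathcal A}$. There is a honeycomb subsystem code on $N$-dimensional qudits such that:*

1. *it is topological, with anyon theory $\mathcal A$;*
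2. *two basis vectors of $\Lambda$ act on the anyon types as $\tau_1$ and $\tau_2$;*
3. *it is self-measuring;*
4. *its unit cell contains at most $C_1M^2$ qudits, where $C_1$ is an absolute constant.*

The reduction to the honeycomb lattice applies to any code. A *gauge qudit* is an ancilla whose entire Pauli group is added to $\mathcal G$.

**Theorem 2 (Reduction).** *Consider a code with $n$ qudits and $m$ checks per cell, where generators of $\mathcal S$ have been included among the checks. Suppose that each check is supported in a $\rho\times\rho$ block of cells. After its qudits are displaced by a bounded distance and gauge qudits are added, a constant-depth Clifford circuit maps its gauge group to that of a self-measuring honeycomb subsystem code. The new code has the same translation group and at most $C(\rho)(n+m)^2$ qudits per cell. The topological property, the anyon theory and the action of translations are preserved.*

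**Theorem 3 (Lower bounds).** *Consider a topological code on $N$-dimensional qudits with a nontrivial anyon theory $\mathcal A$.*

1. *$N$ is a multiple of $N_{\mathcal A}$.*
2. *Some qudit shares checks with at least three other qudits.*
3. *If $N=2$ and some anyon type is not transparent, then some qubit belongs to at least four checks. This holds for checks of any weight and range.*
4. *If the code is a honeycomb subsystem code and $\Lambda$ fixes every anyon type, then the unit cell contains at least $C_2(\log_N|A|)^2$ qudits, where $C_2>0$ is an absolute constant.*

By part 1 and Theorem 1, honeycomb subsystem codes on $N$-dimensional qudits realize exactly the same anyon theories as arbitrary Pauli topological subsystem codes on those qudits. Part 2 shows that neither the check weight nor the coordination number can be lowered. Part 3 shows that Theorem 1 fails if "four" is replaced by "three" in Definition 1.

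Finally, $A$ can be generated by $M\le\log_2|A|$ elements. For fixed $N$ and trivial action of translations, the smallest unit cell therefore has $\Theta(\log^2|A|)$ qudits.

## 4 $\mathbb Z_N^{(0)}$ subsystem code

We begin with the theory $\mathbb Z_N^{(0)}$, in which $A=\mathbb Z_N$ and $\theta=1$. It illustrates the main difficulty: a three-body check must be replaced by two-body checks while remaining measurable.

### 4.1 Definition of the subsystem code

Put a data qudit on each edge of a hexagonal lattice, with a single-qudit check $X$. At each vertex, let $\sigma_1,\sigma_2,\sigma_3$ be the operators $Z$ on the three adjacent data qudits. Insert five ancillas at the vertex, connected as follows:

```
          w
         / \
   1 -- c'  c -- 2
         \ /
          u
          |
          v
          |
          3
```

The checks of this gadget are

$$
\begin{aligned}
&\text{single-qudit:} && X_c,\quad X_{c'},\quad X_v,\\
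&\text{ring:} && Z_c-X_u,\quad Z_c+X_w,\quad Z_{c'}-Z_w,\quad Z_{c'}-Z_u,\\
&\text{stem:} && X_u+Z_u+Z_v,\\
&\text{legs:} && \sigma_1+Z_{c'},\quad \sigma_2+Z_c,\quad \sigma_3+Z_v+X_v .
\end{aligned} \tag{2}
$$

The two-body checks form a planar graph of maximum degree three. Every qudit belongs to at most four checks.

### 4.2 Construction of the subsystem code

The starting point is the code on the data qudits alone, with checks $X$ on the edges and $\sigma_1+\sigma_2+\sigma_3$ at the vertices. This is a $\mathbb Z_N$ version of the $\mathbb Z_2^{(0)}$ code in Ref. [1]. Its anyons are moved by strings of $X^{\pm1}$, which all commute.

The eleven checks in Eq. (2) generate the operator $\sigma_1+\sigma_2+\sigma_3$ together with the Pauli operators of five gauge qudits. We prove this in Section 5.3, for arbitrary single-qudit operators $\sigma_i$. The term $X_v$ in the last leg has no effect on the gauge group. It is needed for the sequence of steps in Eq. (11), which measures $\sigma_1+\sigma_2+\sigma_3$.

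## 5 Honeycomb subsystem codes from general Abelian anyon theories

### 5.1 Lifting the anyon theory

Fix $\mathcal A,\tau_1,\tau_2$ and $N$ as in Theorem 1. Write $\theta=\zeta^q$ with $q:A\to\mathbb Z_N$, and set $b(a,a')=q(a+a')-q(a)-q(a')$. Decompose $A=\bigoplus_{i=1}^M\mathbb Z_{N_i}a_i$, where $N_i$ divides $N$.

Let $F=\mathbb Z_N^M$, with basis $e_i$. Define $\pi:F\to A$ by $\pi e_i=a_i$. Its kernel $K$ is generated by the elements $N_ie_i$. Define a bilinear form on $F$ by

$$
\beta(e_i,e_j)=\begin{cases}b(a_i,a_j)& i<j,\\ q(a_i)&i=j,\\ 0&i>j.\end{cases}
$$

Then

$$
\beta(g,g)=q(\pi g),\qquad \beta(g,g')+\beta(g',g)=b(\pi g,\pi g'),\qquad \beta(K,K)=0. \tag{3}
$$

The last identity holds because $N_i^2q(a_i)=q(N_ia_i)=0$ and $N_ib(a_i,a_j)=0$.

For a vertex $v=(v_1,v_2)$ of the square lattice, put $\pi_v=\tau_1^{v_1}\tau_2^{v_2}\pi$. Each $\pi_v$ is surjective, has kernel $K$, and can replace $\pi$ in Eq. (3).

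### 5.2 Construction of the parent code

As in Ref. [3], we first define the loop operators and then choose checks that single them out.

Cut each edge of the square lattice at its midpoint. We call the vertices and midpoints *nodes*. Order the half-edges at each vertex as east, north, west, south. A *labeling* $x$ assigns an element $x_h\in F$ to each half-edge $h$, with finitely many nonzero values.

If $h$ is attached to $v$, we regard $\pi_vx_h$ as a flow of anyons from $v$ to the midpoint. The divergence of this flow is

$$
\partial_vx=\sum_{h\text{ at }v}\pi_vx_h,\qquad \partial_ex=-\pi_vx_h-\pi_{v'}x_{h'}, \tag{4}
$$

where the edge $e$ consists of $h$ at $v$ and $h'$ at $v'$.

We define an alternating form $\Omega=\sum_v\Omega_v+\sum_e\Omega_e$ on labelings. The vertex term is modeled on the intersection pairing of a graph with ordered half-edges [17]:

$$
\Omega_v(x,y)=\sum_{h<h'\text{ at }v}\big[\beta(x_h,y_{h'})-\beta(y_h,x_{h'})\big]. \tag{5}
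$$

The edge term is supplied by the next lemma.

**Lemma 1.** *There is an alternating form $\Omega_e$ in the variables $(x_h,x_{h'})\in F\oplus F$, depending only on the direction of $e$, such that*

$$
\Omega_e(x,y)=\beta(x_{h'},y_{h'})-\beta(y_h,x_h)\quad\text{whenever }\ \partial_ex=\partial_ey=0. \tag{6}
$$

*Equation (6) also holds with $h$ and $h'$ exchanged.*

*Proof of Lemma 1:* Let $E\subset F\oplus F$ be the kernel of $\partial_e$. It depends only on the direction of $e$, because $\tau_1$ and $\tau_2$ commute. Let $\epsilon$ be the bilinear form on $F\oplus F$ given by the right side of Eq. (6).

On $E$ we have $\pi_{v'}x_{h'}=-\pi_vx_h$. The first identity in Eq. (3) then shows that $\epsilon$ is alternating on $E$. The second shows that its restriction to $E$ is unchanged by $h\leftrightarrow h'$.

By the Smith normal form, $F\oplus F$ has a basis $f_i$ such that $E$ is generated by multiples $m_if_i$. Let $\Omega_e$ be the alternating form with $\Omega_e(f_i,f_j)=\epsilon(f_i,f_j)$ for $i<j$. The two forms agree on $(m_if_i,m_jf_j)$ for $i<j$. Both are alternating on $E$, so they agree on $E$. $\square$

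Place $M$ qudits on each half-edge, indexed by $\alpha=(h,i)$. Let $\delta_\alpha$ be the corresponding basis of labelings, so that $x=\sum_\alpha x_\alpha\delta_\alpha$. Take the strictly upper triangular part of each $\Omega_v$ and $\Omega_e$, in a periodic way. Their sum is a local bilinear form $\kappa$ with $\Omega(x,y)=\kappa(x,y)-\kappa(y,x)$. Define

$$
W(x)=\sum_\alpha\big[x_\alpha X_\alpha+\kappa(\delta_\alpha,x)Z_\alpha\big],
\qquad\text{so that}\qquad \omega(W(x),W(y))=-\Omega(x,y). \tag{7}
$$

Let $\hat A=\mathrm{Hom}(A,\mathbb Z_N)$. The gauge group of the parent code is generated by

$$
G_\alpha=X_\alpha+\sum_{\alpha'}\kappa(\delta_\alpha,\delta_{\alpha'})Z_{\alpha'},
\qquad
D_\nu(\chi)=\sum_\alpha\chi(\partial_\nu\delta_\alpha)Z_\alpha , \tag{8}
$$

for all $\alpha$, all nodes $\nu$ and all $\chi\in\hat A$.

The unit translation $t_\mu$ in direction $\mu$ takes $D_\nu(\chi)$ to $D_{t_\mu\nu}(\chi\circ\tau_\mu^{-1})$. The gauge group is therefore translation invariant. As checks we use the $G_\alpha$ and a periodic choice of $M$ generators $D_\nu(\chi)$ at each node.

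**Proposition 1 (Parent code).** *The parent code is topological. Its anyon theory is $\mathcal A$, and $t_\mu$ acts on the anyon types as $\tau_\mu$. Each cell has $4M$ qudits, $7M$ checks and at most $5M$ stabilizer generators. Each check and each stabilizer generator is supported in a $2\times2$ block of cells.*

The proof is in Appendix A.

### 5.3 Adding gauge qudits

We modify codes by three moves, all covered by the following lemma.

**Lemma 2 (Gauge qudits).** *Add ancillas to a code periodically. Let their Pauli group $\mathcal V$ have a periodic basis $\{r_i,s_i\}$ of local operators, with $\omega(s_i,r_j)=\delta_{ij}$ and $\omega(r_i,r_j)=\omega(s_i,s_j)=0$. Choose $d_i\in\mathcal P$ periodically, and let $\mathcal H$ be generated by all $r_i$ and $s_i+d_i$. Consider a new periodic family of checks that contains the $r_i$ and generates $\mathcal G+\mathcal H$.*

*(a) A constant-depth Clifford circuit maps $\mathcal G\oplus\mathcal V$ to $\mathcal G+\mathcal H$. The topological property, the anyon theory and the action of translations are preserved.*

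*(b) Suppose that every multiple of every old check $k$ can be reached from $0$ by steps that use new checks lying in $\mathbb Z_Nk+\mathcal H$. If the old code is self-measuring, then so is the new one.*

*Proof of Lemma 2:* (a) The map

$$
p\mapsto p+\omega(p,r_i)\,d_i+\omega(p,d_i)\,r_i
$$

is implemented by a controlled Pauli gate, which applies a power of $d_i$ conditioned on the eigenvalue of $r_i$. Each of these gates overlaps boundedly many others, so they can be arranged in constant depth.

In any order, their product fixes each $r_i$ and sends $s_i$ to $s_i+d_i$ plus a combination of the $r_j$. It sends $p\in\mathcal P$ to

$$
\iota(p)=p+\sum_i\omega(p,d_i)\,r_i .
$$

Thus it maps $\mathcal V$ onto $\mathcal H$, and it maps $\mathcal G\oplus\mathcal V$ onto $\iota(\mathcal G)\oplus\mathcal H=\mathcal G+\mathcal H$.

The new Pauli group is the orthogonal sum $\iota(\mathcal P)\oplus\mathcal H$. Hence the new stabilizer group is $\iota(\mathcal S)$, and the topological property is preserved. Every twist of $\mathcal V$ is a syndrome, so the same holds for $\mathcal H$. Composition with $\iota$ therefore identifies the new anyon types with the old ones. The map $\iota$ is local, preserves $\omega$ and commutes with translations. So it preserves Eq. (1) and the action of translations.

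(b) It suffices to turn an old step $p\to p+nk$ into a sequence of new steps from $\iota(p)$ to $\iota(p+nk)$. The operator $\iota(p)$ commutes with $\mathcal H$. It also commutes with $k$, since $\omega(k,p)=0$. We may therefore add $\iota(p)$ to each term of the assumed sequence from $0$ to $nk$. This leads from $\iota(p)$ to $\iota(p)+nk$.

The remaining difference is a combination of the checks $r_i$. These commute with $\mathcal P$ and with each other, so they can be added one at a time. $\square$

Each move below is applied together with all its translates. In each case we express a modified check $k$ as a sum of new checks. Multiplied by $n$ and read from left to right, the sum gives the steps required in Lemma 2(b).

**Copy move along $d\in\mathcal P$.** This is the move underlying wire codes [8]. Add an ancilla $c$, with checks $X_c$ and $\ell=Z_c-d$. Any old check $k$ that commutes with $d$ may be replaced by $k'=k+\xi\ell$, with $\xi\in\mathbb Z_N$.

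Lemma 2 applies with $r=X_c$ and $s=Z_c$. The required sum is $k=k'-\xi\ell$, whose terms commute. In our applications, no check is modified by two translates of the same copy move.

**Teleport move at a qudit $j$.** This resembles a wire in the circuit-to-code construction of Ref. [13]. Add ancillas $u,w$, with checks

$$
r_1=X_u+X_w,\quad r_2=Z_u-Z_w,\quad \ell_1=X_j+X_u,\quad \ell_2=Z_j-Z_u. \tag{9}
$$

Any old check $k$ that acts on $j$ as $\xi X_j+\eta Z_j$ may be replaced by the check $k'$ in which this factor acts on $w$ instead.

Take $s_1=Z_u$ and $s_2=X_w$, with $d_1=-Z_j$ and $d_2=-X_j$. Then $\mathcal H$ is generated by the checks in Eq. (9), and

$$
k=k'+\xi\ell_1+\eta\ell_2-\xi r_1+\eta r_2 .
$$

The first three terms commute. Their sum is $k+\xi r_1-\eta r_2$, which commutes with $r_1$ and $r_2$. So every step is allowed. If $k$ was moved at several qudits, we undo the moves one after another.

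**Parity move on a three-body check.** Let $k=\sigma_1+\sigma_2+\sigma_3$, where the $\sigma_i$ act on three distinct qudits. Add ancillas $u,w,v$. Replace $k$ by the checks $r_1,r_2$ of Eq. (9), the check $r_3=X_v$, and

$$
k_0=X_u+Z_u+Z_v,\quad k_1=\sigma_1+Z_u,\quad k_2=\sigma_2+X_u,\quad k_3=\sigma_3+Z_v+X_v. \tag{10}
$$

Take $(s_1,s_2,s_3)=(Z_u,X_w,Z_v)$ and $(d_1,d_2,d_3)=(\sigma_1,-\sigma_2,\sigma_3)$. Then $\mathcal H$ is generated by $r_1,r_2,r_3,k_1,k_2,k_3$. We have

$$
k=k_1+k_3-k_0+k_2-r_3 . \tag{11}
$$

In particular $k_0\in-k+\mathcal H$, so the new checks generate $\mathcal G+\mathcal H$.

To verify the steps in Eq. (11), note that $k_1$ and $k_3$ have disjoint supports, and that

$$
\omega(k_0,k_1+k_3)=\omega(X_u,Z_u)+\omega(Z_v,X_v)=0 .
$$

The next partial sum is $\sigma_1+\sigma_3+X_v-X_u$. It commutes with $k_2$ and $r_3$, which also commute with each other. So Lemma 2 applies.

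Now make a copy move along $X_u$, adding $Z_c-X_u$ to $r_1$ and $k_2$. Then make a copy move along $Z_u$, adding $Z_{c'}-Z_u$ to $r_2$ and $k_1$. The result is exactly the gadget in Eq. (2).

### 5.4 Reduction to the honeycomb lattice

*Proof of Theorem 2:* The input is self-measuring, because its checks include generators of $\mathcal S$. We apply finitely many moves. By Lemma 2, it only remains to obtain the geometry and the size of the cell. All choices below are periodic, and "bounded" means bounded by a function of $\rho$ alone.

*Step 1: Reserve space.* Let $L=\max(n,m)$, and divide each cell into $L\times L$ square tiles. Assign row $j$ of a cell to its $j$th qudit. Number the translation orbits of the original checks. For a check $k$ in orbit $i$, let $T_k$ be the union of row $i$ and column $i$ over all cells of its $\rho\times\rho$ block.

The set $T_k$ is connected and meets the row of every qudit on which $k$ acts. Each tile lies in at most $2\rho^2$ of these sets.

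*Step 2: Separate the checks.* Put each qudit in the first tile of its row. Use teleport moves to carry it along the row, one tile at a time, together with the original checks that act on it. In column $i$, make one extra teleport move for each such check in orbit $i$, leaving that check behind. This uses at most $\rho^2+1$ moves per tile.

Each original check $k$ now acts on qudits in distinct tiles of $T_k$, and no two original checks share a qudit. In addition, each qudit belongs to at most two teleport checks that act on it as $\pm X$, and at most two that act as $\pm Z$.

*Step 3: Reduce the weight to three.* For each original check $k$, make a copy move along each of its single-qudit factors, adding $\ell$ to $k$. This turns $k$ into a sum of operators $Z_c$.

Choose a rooted spanning tree of $T_k$, and collect these terms from the leaves to the root. A copy move along $Z_c$ carries a term to the next tile. A copy move along $Z_c+Z_{c'}$ merges two terms in one tile and creates a three-body check. At the end, $k$ is the single-qudit check $Z$ on the last ancilla.

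Next, at each qudit from Step 2, make one copy move along $X$ and one along $Z$. Transfer the teleport checks of each kind to the corresponding new ancilla.

All checks now have weight at most three. Each qudit belongs to at most three multi-qudit checks, and to at most four checks in total. Each tile contains a bounded number of qudits. Every three-body check lies in one tile, and every two-body check lies in one tile or in two adjacent tiles.

*Step 4: Remove crossings.* Form a graph whose vertices are the qudits and the three-body checks. Its edges are the two-body checks and the incidences between three-body checks and their qudits. It has maximum degree three.

Draw this graph with polygonal edges and simple crossings. Let edges between tiles pass through points from a fixed finite set on the common side. Only a bounded number of patterns can occur in a tile, and we fix one drawing for each pattern.

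A copy move along a single-qudit factor of a check subdivides the corresponding edge. By subdividing, we arrange that each crossing is between checks $Z_1-Z_3$ and $Z_2-Z_4$, up to irrelevant overall signs. Here $1,2,3,4$ are new ancillas in cyclic order around the crossing.

Make a copy move along $Z_1+Z_2$, and add $\ell$ to both checks. This gives

$$
Z_c-Z_1-Z_2,\qquad Z_c-Z_2-Z_3,\qquad Z_c-Z_4-Z_1 ,
$$

a version of the classical crossover made from three additions [14]. Put $c$ at the crossing, and put the three checks in three of the four sectors around it. The crossing disappears, and the bounds on the number of checks per qudit still hold.

*Step 5: Reduce the weight to two.* Replace each three-body check by the gadget in Eq. (2), drawn in a small disk and reflected if necessary. Each of its three qudits loses one check and gains one.

The multi-qudit checks are now the edges of a periodic plane graph $\Gamma$ of maximum degree three. Its drawing is still assembled from a bounded number of tile patterns.

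*Step 6: Embed in the lattice.* Choose small disjoint disks around the vertices of $\Gamma$, and thin disjoint corridors along the remaining parts of its edges. There are only boundedly many tile patterns, so the widths can be chosen to depend only on $\rho$.

Overlay a honeycomb lattice, distorted by an orientation-preserving linear map so that each tile contains $\lambda\times\lambda$ of its primitive cells. For a sufficiently large $\lambda=\lambda(\rho)$, each disk is approximated by a connected set of lattice sites. Each corridor contains a lattice path joining two of these sets. The sets are disjoint, and the paths can be taken disjoint and meeting the sets only at their ends.

Within each set, join the at most three ends by a minimal tree. This tree has a vertex from which the paths to the ends are internally disjoint. Put the qudit there. We have now embedded a subdivision of $\Gamma$ in the honeycomb lattice, and copy moves implement the subdivision. Give each unused site the checks $X$ and $Z$, which is a copy move along $0$.

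The result satisfies Definition 1 and has $2\lambda^2L^2$ qudits per cell. $\square$

*Proof of Theorem 1:* Add the stabilizer generators of the parent code to its list of checks. By Proposition 1, Theorem 2 applies with $n=4M$, $m\le12M$ and $\rho=2$. $\square$

## 6 Further examples of honeycomb subsystem codes

### 6.1 Chiral semion and $U(1)_k$ subsystem codes

For even $k$, the theory $U(1)_k$ has $A=\mathbb Z_k$ and $\theta(a)=e^{\pi ia^2/k}$. Its level is $2k$, so it has a honeycomb subsystem code on qudits of dimension $2k$, and no smaller dimension is possible. When $k$ is a power of two, the construction of Ref. [1] uses dimension $k^2$.

For the chiral semion theory, $k=2$, the data of Section 5.2 are

$$
F=\mathbb Z_4,\qquad K=\{0,2\},\qquad \beta(g,g')=gg',\qquad \Omega_e(x,y)=x_hy_{h'}-x_{h'}y_h .
$$

The two sides of Eq. (6) differ by $(x_{h'}-x_h)(y_{h'}+y_h)$. This vanishes modulo $4$ when both factors are even.

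### 6.2 Three-fermion subsystem code

The three-fermion theory has level two, so it has a honeycomb subsystem code on qubits. One can choose $\tau_1$ to permute the three fermions cyclically and $\tau_2$ to be trivial. By Theorem 3, every qubit code for this theory has a qubit that belongs to at least four checks. The same is true for the toric code theory.

### 6.3 Twisted quantum doubles

Theorem 2 applies to stabilizer codes as well. For example, the double semion stabilizer code of Ref. [15], together with gauge qudits, is related by a constant-depth Clifford circuit to a honeycomb subsystem code on four-dimensional qudits.

## 7 Discussion

We have shown that restricting to one- and two-body checks on the honeycomb lattice excludes no Abelian anyon theory and requires no increase in the qudit dimension. We close with three directions that remain open.

**Two-body Hamiltonians.** A weighted sum of the checks and their adjoints is a nearest-neighbor spin model with on-site fields. For all couplings, it conserves the closed string operators of $\mathcal A$. Every Abelian anyon theory thus occurs as an exact 1-form symmetry of such a model. We have not determined which couplings give a gapped phase.

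**Performance as error-correcting codes.** We have not optimized the constant $C_1$ or the number of measurement rounds, and the general construction is wasteful in both. The number of rounds is independent of the system size but may depend on $\mathcal A$. Compact layouts and noise thresholds for particular theories require separate work.

**Three checks per qudit.** Part 3 of Theorem 3 is specific to qubits. For $N>2$, the $\mathbb Z_N^{(1)}$ codes of Refs. [1, 6] have nontrivial braiding with only three checks per qudit. It would be interesting to determine which theories share this property for each $N$.

## Appendix A: Anyon theory of the parent code

Equations (7) and (8) give

$$
\omega(G_\alpha,W(x))=0,\qquad \omega(D_\nu(\chi),W(x))=\chi(\partial_\nu x). \tag{12}
$$

Suppose that $p$ commutes with all $G_\alpha$, and let $x$ be its $X$ part. Then $p-W(x)$ is a $Z$-type operator that commutes with all $G_\alpha$, so it is zero. Since $NA=0$, the group $\hat A$ separates the elements of $A$. Therefore

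$$
\mathcal G^\perp=W(\ker\partial). \tag{13}
$$

A finitely supported, divergence-free flow in the plane is a sum of flows around plaquettes. Hence $\ker\partial$ is generated by two kinds of labelings.

- **Kernel labelings.** A single half-edge carries an element $c\in K$.
- **Plaquette labelings.** Fix $a\in A$ and traverse a plaquette counterclockwise. At each corner $v$, choose $g_v$ with $\pi_vg_v=a$. Put $x_{\rm out}=g_v$ on the half-edge by which the path leaves $v$, and $x_{\rm in}=-g_v$ on the half-edge by which it arrives.

It suffices to take $4M$ labelings of the first kind and $M$ of the second kind per cell. For each of them, $W(x)$ is supported in a $2\times2$ block of cells.

**Lemma 3.** *The form $\Omega$ vanishes on $\ker\partial$.*

*Proof of Lemma 3:* Let $\partial y=0$, so that $\bar y_v=\sum_{h\text{ at }v}y_h$ belongs to $K$. By Eq. (3), $\beta(c,g)=-\beta(g,c)$ for $c\in K$ and $g\in F$.

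First let $x$ be a kernel labeling, with value $c$ on the half-edge $h$ at $v$. Then

$$
\Omega_v(x,y)=\beta\Big(c,\sum_{h'>h}y_{h'}\Big)-\beta\Big(\sum_{h'<h}y_{h'},c\Big)=\beta(c,\bar y_v-y_h)=-\beta(c,y_h).
$$

By Eq. (6), the edge containing $h$ contributes $-\beta(y_h,c)=\beta(c,y_h)$. The total is zero.

Now let $x$ be a plaquette labeling. The pairs (out, in) at its four corners are (east, north), (north, west), (west, south) and (south, east). At the first three corners, Eq. (5) gives

$$
\Omega_v(x,y)=\beta(y_{\rm out},g_v)+\beta(g_v,y_{\rm in}).
$$

At the fourth corner it gives

$$
\Omega_v(x,y)=-\beta(\bar y_v-y_{\rm out},g_v)-\beta(g_v,\bar y_v-y_{\rm in}).
$$

This equals the preceding expression, since $\bar y_v\in K$. Thus each corner contributes $\beta(y_{\rm out},x_{\rm out})-\beta(x_{\rm in},y_{\rm in})$.

Each edge of the plaquette consists of one outgoing and one incoming half-edge. By Eq. (6), it contributes $\beta(x_{\rm in},y_{\rm in})-\beta(y_{\rm out},x_{\rm out})$. The contributions cancel around the plaquette. $\square$

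**Lemma 4.** *Every Pauli operator that commutes with $W(\ker\partial)$ belongs to $\mathcal G$.*

*Proof of Lemma 4:* By subtracting multiples of the $G_\alpha$, we may assume that the operator $p$ is of $Z$ type. It is then determined by the functional $\phi(x)=\omega(p,W(x))$.

Since $\phi$ vanishes on kernel labelings, it has the form

$$
\phi(x)=\sum_v\sum_{h\text{ at }v}\chi_h(\pi_vx_h),
$$

with finitely many nonzero $\chi_h\in\hat A$. Since $\phi$ vanishes on plaquette labelings, the $\chi_h$ have zero circulation around every plaquette. There is therefore a potential $\chi_\nu$ on the nodes such that $\chi_h=\chi_v-\chi_e$, where $h$ joins $v$ to the midpoint of $e$.

The potential is constant outside a large square, and we take this constant to be zero. Then $\phi(x)=\sum_\nu\chi_\nu(\partial_\nu x)$. By Eq. (12), $p=\sum_\nu D_\nu(\chi_\nu)$. $\square$

*Proof of Proposition 1:* Lemma 3 and Eqs. (7) and (13) show that $\mathcal G^\perp\subset(\mathcal G^\perp)^\perp$. Lemma 4 shows that $(\mathcal G^\perp)^\perp=\mathcal G$. Hence $\mathcal S=\mathcal G^\perp$ and $\mathcal S^\perp=\mathcal G$, so the code is topological. The counts and supports follow from Eq. (8) and the generators of $\ker\partial$ listed above.

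We next determine the anyon types. The $G_\alpha$ have independent $X$ parts. A finite sum $\sum_\nu D_\nu(\chi_\nu)$ vanishes only if $\chi_\nu$ is constant, and hence zero. Thus

$$
\mathcal G\cong\bigoplus_\alpha\mathbb Z_N\ \oplus\ \bigoplus_\nu\hat A .
$$

Subtracting the syndrome of a $Z$-type operator makes any twist vanish on all $G_\alpha$. Since $\mathrm{Hom}(\hat A,\mathbb Z_N)=A$, such twists correspond bijectively to finitely supported families $a_\nu\in A$, through

$$
\gamma(D_\nu(\chi))=\chi(a_\nu).
$$

The only Pauli operators that commute with all $G_\alpha$ are the $W(x)$. By Eq. (12), such a twist is therefore a syndrome exactly when $a_\nu=\partial_\nu x$ for some labeling $x$. This happens exactly when $\sum_\nu a_\nu=0$. So $\gamma\mapsto\sum_\nu a_\nu$ identifies the anyon types with $A$. The transformation rule below Eq. (8) shows that $t_\mu$ acts as $\tau_\mu$.

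Finally, fix $a\in A$, a vertex $v$, and $g\in F$ with $\pi_vg=a$. Take three flows of $a$ along long straight paths that leave $v$ to the east, north and west. Lift them to labelings $x^1,x^2,x^3$ supported on these paths, each with value $g$ on its first half-edge.

The string operators $w_i=W(x^i)$ create the same twist at $v$. The paths share no edge and no vertex other than $v$, so for $i<j$,

$$
\omega(w_i,w_j)=-\Omega_v(x^i,x^j)=-\beta(g,g)=-q(a).
$$

Equation (1) gives the exchange phase $\zeta^{q(a)+q(a)-q(a)}=\theta(a)$. $\square$

## Appendix B: Lower bounds

We prove the four parts of Theorem 3 in turn.

*Proof of part 1:* Every twist takes values in $\mathbb Z_N$, so $NA=0$. Every phase in Eq. (1) is an $N$th root of unity. $\square$

*Proof of part 2:* Join two qudits whenever some check acts on both. The group of anyon types is the direct sum of the groups associated with the connected components of this graph.

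If all degrees are at most two, each component is finite or is an infinite path. No such component is invariant under a rank-two lattice of translations, so each has infinitely many distinct translates. The direct sum is then either trivial or infinite, a contradiction. $\square$

Part 3 extends, in the periodic setting, the observation of Ref. [3] that Kitaev's model on a trivalent graph has no logical qubits.

*Proof of part 3:* Suppose that every qubit belongs to at most three checks. We show that all braiding is trivial.

If all checks act on some qubit as $0$ or as one fixed Pauli operator $\sigma$, then $\sigma\in\mathcal G^\perp=\mathcal S$. That qubit splits off from the code and carries no anyons. We delete all such qubits from the checks.

Say that an operator *flips* a check if the two anticommute. The remaining qubits are of three kinds.

- Three checks act as $X,Y,Z$. Each nontrivial Pauli operator on the qubit flips exactly two of them.
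- Three checks act as $\sigma,\sigma,\sigma'$, with $\sigma\ne\sigma'$. Then $\sigma'$ flips exactly the first two, and $\sigma$ flips only the third.
- Two checks act as $\sigma\ne\sigma'$. Either check can be flipped alone.

Form a graph on the checks, with an edge whenever a single-qubit operator flips exactly two checks. Call a component *closed* if none of its checks can be flipped alone by a single-qubit operator. The list above gives two facts. Every Pauli operator flips an even number of checks in each closed component. Also, each qubit supplies edges to at most one closed component.

View a twist as a finite set of flipped checks. In a component that is not closed, flipped checks can be removed one at a time by Pauli operators. In a closed component, they can be removed in pairs, and their parity is an invariant.

The sum of all checks in a finite closed component commutes with every Pauli operator, so it is zero. The parity there is therefore even for every twist. An infinite closed component $\Delta$ contains a ray. The formal product of the single-qubit operators along this ray defines a twist that flips exactly one check. Call its type $a_\Delta$. We conclude that

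$$
A=\bigoplus_\Delta\mathbb Z_2\,a_\Delta ,
$$

where the sum is over infinite closed components.

Since $A$ is finite, each $\Delta$ is invariant under a finite-index sublattice of $\Lambda$. String operators for $a_\Delta$ can therefore be assembled from translates of finite paths in $\Delta$. For different $\Delta$, these operators have disjoint supports.

By Eq. (1), the exchange phase of a sum of distinct $a_\Delta$ is then the product of the individual phases. Each of these is $\pm1$. Hence $\theta$ is a character of $A$, and all braiding is trivial. $\square$

*Proof of part 4:* Let $t$ be a shortest nonzero vector of $\Lambda$, and complete it to a basis $t,t'$. We write the action of translations multiplicatively. Fix a line parallel to $t$ that avoids the lattice sites. All infinite sums below are locally finite.

For each $a\in A$, choose a twist $\gamma_a$ of type $a$. Since $t'$ fixes $a$, some Pauli operator $p_a$ has syndrome $\gamma_a-t'\gamma_a$. The formal operator

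$$
w_a=\sum_{i,j\in\mathbb Z}t^it'^jp_a
$$

commutes with every check. Restrict it to the side of the line toward which $t'$ points, and let $f_a$ be the syndrome of this restriction.

The function $f_a$ is $t$-periodic and vanishes except on checks whose edges cross the line. There are $O(|t|)$ such checks per period. Hence there are at most $N^{O(|t|)}$ possibilities for $f_a$.

We claim that $f_a$ determines $a$. The restriction of $w_a$ differs from $\sum_{i\in\mathbb Z,\,j\ge0}t^it'^jp_a$ by a $t$-periodic operator supported in a strip. This difference has the form $\sum_it^io_a$ for some $o_a\in\mathcal P$. Telescoping in $j$ gives

$$
f_a=\sum_{i\in\mathbb Z}t^i\big(\gamma_a+\omega(\cdot,o_a)\big).
$$

If $f_a=f_{a'}$, there is thus a twist $\gamma$ of type $a-a'$ with $\sum_it^i\gamma=0$. Define

$$
\eta=\sum_{i\ge0}t^i\gamma=-\sum_{i<0}t^i\gamma .
$$

This is a homomorphism on $\mathcal G$. Comparing the two expressions shows that it vanishes on all but finitely many checks, so it is a twist. Now $\gamma=\eta-t\eta$, and $t$ fixes every anyon type. Hence $a=a'$, which proves the claim.

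It follows that $\log_N|A|=O(|t|)$. A planar lattice with shortest vector $t$ has a unit cell of area at least $\tfrac{\sqrt3}{2}|t|^2$. The number of qudits in the cell is proportional to its area, which gives the bound. $\square$
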